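\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\la}{\lambda}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Zo}{\mathbb{Z}_{\geq 0}}
\DeclareMathOperator{\crank}{crank}
\DeclareMathOperator{\mex}{mex}

\title{A short bijective proof of the generalized crank--mex identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins, Sellers and Stanton showed that, for $n>1$ and $j\geq 0$, the partitions of $n$ with crank at least $j$ are equinumerous with those which contain $j$ and whose first missing part above $j$ differs from $j$ by an odd number. Konan proved this by composing three bijections. We give a short, self-contained bijective proof. When a partition is recorded by the multiplicities of the rows and columns around a Durfee rectangle, the identity comes down to one Euclidean division and one comparison of two integers, the latter applied recursively. Neither generating functions nor the symmetry of the crank are used. The method also yields a bijection requested by Andrews and M.~Newman.
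\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

A \textit{partition} $\la$ is a finite list $\la_1\geq\la_2\geq\cdots$ of positive integers, its \textit{parts}. Their sum is the \textit{weight} $|\la|$. The \textit{diagram} of $\la$ has $\la_i$ cells in row $i$, and transposing it gives the \textit{conjugate} partition. If $\mathcal{A}$ is a set of partitions, $\mathcal{A}(n)$ stands for its members of weight $n$.

The crank was predicted by Dyson \cite{D44} and found by Andrews and Garvan \cite{AG88}. Let $\omega(\la)$ count the parts of $\la$ equal to $1$, and let $\eta(\la)$ count the parts larger than $\omega(\la)$. Then $\crank(\emptyset)=0$ and, for $\la\neq\emptyset$,
\[
\crank(\la)=\begin{cases}\la_1&\text{if }\omega(\la)=0,\\ \eta(\la)-\omega(\la)&\text{if }\omega(\la)\geq 1.\end{cases}
\]
For $j\geq 0$, let $\mex_j(\la)$ be the least integer above $j$ that does not occur in $\la$. The number $\mex_0(\la)$ is the \textit{mex} of $\la$. Andrews and D.~Newman \cite{AN20}, and independently Hopkins and Sellers \cite{HS20}, discovered that non-negative crank and odd mex are equally frequent among the partitions of $n$. This is the case $j=0$ of the following theorem of Hopkins, Sellers and Stanton \cite{HSS22}, in which $0$ counts as a part of every partition.

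\begin{theo}\label{theo:main}
Let $j\geq 0$ and $n>1$. The partitions of $n$ with crank at least $j$ are equinumerous with the partitions $\la$ of $n$ which have a part $j$ and for which $\mex_j(\la)-j$ is odd.
\end{theo}

The proof in \cite{HSS22} starts from Garvan's formula for the number of partitions with a given crank \cite{G88}. A combinatorial derivation of that formula is due to Dyson \cite{D89}, and was streamlined by Berkovich and Garvan \cite{BG02}. Konan \cite{K23} gave a bijective proof of Theorem \ref{theo:main} in three stages. The first iterates two moves on pairs of partitions, and calls for a study of their fixed points and of termination. The second leads to the partitions with crank at most $-j$. The third is the involution of \cite{BG02} that reverses the sign of the crank. Andrews and Hopkins \cite{AH25} later gave a short map between negative and positive crank, while keeping Konan's iteration on the side of the mex.

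Here we prove Theorem \ref{theo:main} with two bijections. Each is verified by inspecting at most three entries of a list of integers.

\subsection{Statement of results}

The lists in question are the following.

\begin{deff}
Given $r,s\geq 0$ and non-negative integers $x_1,\ldots,x_s,y_1,\ldots,y_r$, we write
\[
[x_1,\ldots,x_s\mid y_r,\ldots,y_1]
\]
for the partition whose diagram is made of a rectangle with $r$ rows and $s$ columns, of $x_i$ rows of length $i$ below it ($1\leq i\leq s$), and of $y_i$ columns of height $i$ to its right ($1\leq i\leq r$). We call this expression a \textit{symbol} of \textit{offset} $s-r$.
\end{deff}

For instance, $(6,5,3,2,1,1)=[2,1,1\mid 2,1]=[2,1,0\mid 0,2,1]$. A rectangle with $r=0$ or $s=0$ is considered to fit in every diagram.

\begin{lem}\label{lem:symbol}
Symbols have the following properties.
\begin{enumerate}
\item A partition has exactly one symbol of each offset $t\in\mathbb{Z}$. Its rectangle is the largest one with $s-r=t$ that fits in the diagram.
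\item The weight is $rs+\sum_i ix_i+\sum_i iy_i$, and conjugation reverses the symbol.
\item If $i<s$, or if $r=0$, then $x_i$ is the multiplicity of the part $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\la_0=\infty$, and $\la_i=0$ beyond the last part. Then $\la$ has a symbol with an $r\times s$ rectangle if and only if $\la_r\geq s\geq\la_{r+1}$. This says that the $r\times s$ rectangle fits and the $(r+1)\times(s+1)$ rectangle does not, which proves (1). The rest is read off the diagram.
\end{proof}

\begin{deff}
For $j\geq 0$, let
\begin{itemize}
\item $\C_{\geq j}$ be the set of partitions with crank at least $j$;
\item $\M_j$ be the set of partitions $\la$ with $\mex_j(\la)-j$ odd;
\item $\F_j$ be the set of partitions $[x_1,\ldots,x_{r+j},0\mid y_r,\ldots,y_1]$ with $r\geq 0$, that is, those whose symbol of offset $j+1$ has a zero just before the bar.
\end{itemize}
\end{deff}

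\begin{theo}\label{theo:mex}
For $j\geq 0$, there is an explicit weight-preserving bijection $\Theta_j:\F_j\to\M_j$.
\end{theo}

\begin{theo}\label{theo:crank}
For $j\geq 0$ and $n>1$, there is an explicit bijection $\Xi_j:\C_{\geq j}(n)\to\F_j(n-j)$.
\end{theo}

Since $\mex_j$ ignores the parts equal to $j$, inserting a part $j$ maps $\M_j(n-j)$ bijectively onto the second family of Theorem \ref{theo:main}. That theorem therefore follows from Theorems \ref{theo:mex} and \ref{theo:crank}.

Our construction also gives a bijective proof of the following refinement, which Andrews and M.~Newman \cite{AN25} obtained analytically. They asked for a combinatorial proof, and the question is left open in \cite{AH25}.

\begin{cor}\label{cor:AN}
There is an explicit bijection from $\C_{\geq 0}$ to $\M_0$ that preserves both the weight and the number of parts larger than $1$.
\end{cor}

Several ingredients come from earlier work. Symbols are Durfee rectangle symbols, as used in \cite{CJZ15}, written in terms of multiplicities. The set $\F_j$ consists of the partitions with $\la_i-i\neq j$ for all $i\geq 1$. It is the intermediate set of \cite{K23}, and the equalities of cardinalities in Theorems \ref{theo:mex} and \ref{theo:crank} are in \cite{HSS22}. The idea of reading an inequality on the crank from a Durfee rectangle appears in \cite{D89,BG02,HSY22}. The map $\Theta_j$ was obtained by condensing Konan's iteration, so what is new there is the description and the proof (Remark \ref{rem:konan}). The map $\Xi_j$ replaces his other two stages, and never passes through crank at most $-j$.

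Theorems \ref{theo:mex} and \ref{theo:crank} are proved in Sections \ref{sec:mex} and \ref{sec:crank}, which completes the proof of Theorem \ref{theo:main}. Section \ref{sec:AN} treats Corollary \ref{cor:AN}, and Section \ref{sec:conclusion} illustrates the full bijection.

\section{Bijection for Theorem \ref{theo:mex}}\label{sec:mex}

Put $t=j+1$, and let $\Pp_t$ be the set of partitions with no part $t$. A member of $\M_j$ either lies in $\Pp_t$, or arises in a unique way by inserting the parts $t$ and $t+1$ into a member of $\M_{j+2}$. This gives a bijection
\begin{equation}\label{eq:mex}
\M_j(n)\longleftrightarrow\Pp_t(n)\sqcup\M_{j+2}(n-2t-1).
\end{equation}
We show that $\F_j$ splits in the same way.

Let $\kappa=[x_1,\ldots,x_{s-1},0\mid y_r,\ldots,y_1]\in\F_j$, where $s=r+t$. If $r=0$, set $\theta_j(\kappa)=\kappa$. If $r\geq 1$, compare $u=x_t$ with $v=y_r$, and define $\theta_j$ by
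\begin{equation}\label{eq:rule}
[\ldots,u,\ldots,0\mid v,\ldots]\longmapsto
\begin{cases}
[\ldots,0,\ldots,u\mid v-u,\ldots]&\text{if }u\leq v,\\[2pt]
[\ldots,u-v-1,\ldots,v,0\mid\ldots]&\text{if }u>v.
\end{cases}
\end{equation}
In each symbol the first displayed entry is in position $t$, and the dots stand for unchanged entries.

\begin{prop}\label{prop:split}
The map $\theta_j$ is a bijection from $\F_j(n)$ to the disjoint union $\Pp_t(n)\sqcup\F_{j+2}(n-2t-1)$. The cases $r=0$ and $u\leq v$ give the first set, and the case $u>v$ gives the second.
\end{prop}

\begin{proof}
The pairs with $u\leq v$ correspond bijectively to $\Zo^2$ through $(u,v-u)$. So the first rule produces, once each, the symbols of offset $t$ with $r\geq 1$ and $t$-th entry zero. The case $r=0$ supplies those with $r=0$. By Lemma \ref{lem:symbol}, these symbols together describe $\Pp_t$. The weight is unchanged, because $tu+rv=su+r(v-u)$.

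The pairs with $u>v$ correspond bijectively to $\Zo^2$ through $(u-v-1,v)$. So the second rule produces, once each, the symbols of offset $t+2$ with a zero just before the bar, which describe $\F_{j+2}$. The rectangle loses $rs-(r-1)(s+1)=t+1$ cells, and the remainder of the diagram loses $tu+rv-t(u-v-1)-sv=t$ cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mex}]
We define $\Theta_j$ by induction on the weight, for all $j$ at once. If $r=0$ or $u\leq v$, let $\Theta_j(\kappa)=\theta_j(\kappa)$. Otherwise, let $\Theta_j(\kappa)$ be $\Theta_{j+2}(\theta_j(\kappa))$ with the parts $t$ and $t+1$ inserted. By Proposition \ref{prop:split}, the induction hypothesis and \eqref{eq:mex}, this is a bijection from $\F_j(n)$ to $\M_j(n)$.
\end{proof}

\begin{rem}
The recursion amounts to a single scan of the symbol. Write $\kappa=[c_1,\ldots,c_{d+j},0\mid c_{d+j+1},\ldots,c_{2d+j}]$. The second rule shifts the zero and the bar one place to the right, and alters only an entry that is never inspected again. Hence $\mex_j(\Theta_j(\kappa))=j+2k+1$, where $k$ is the least $i\in\{0,\ldots,d-1\}$ with $c_{j+2i+1}\leq c_{j+d+i+1}$, and $k=d$ if there is no such $i$.
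\end{rem}

\begin{rem}\label{rem:konan}
One use of \eqref{eq:rule} has the effect of $\min(u,v)$ moves of one kind in Konan's map $\Psi_j$, followed by one move of the other kind when $u>v$. Thus $\Theta_j=\Psi_j$. Numerically, Proposition \ref{prop:split} is two steps of Dyson's recurrence \cite[(3.9)]{BG02}. A single step involves a subtraction, whereas two steps give a disjoint union, and this is why plain induction suffices.
\end{rem}

\section{Bijection for Theorem \ref{theo:crank}}\label{sec:crank}

Let $\B_j$ be the set of partitions
\begin{equation}\label{eq:B}
[x_1,\ldots,x_{d+j}\mid y_{d+1},\ldots,y_1]\qquad\text{with }0\leq y_1\leq d.
\end{equation}
For $\la\in\C_{\geq j}(n)$ with $n>1$, define $\sigma_j(\la)$ as follows.
\begin{enumerate}
\item If $\omega(\la)\geq 1$ or $j=0$, conjugate $\la$.
\item Otherwise, exchange the first and last entries in the symbol of $\la$ of offset $j-1$.
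\end{enumerate}

\begin{prop}\label{prop:B}
For $n>1$ and each $w\geq 0$, the map $\sigma_j$ is a bijection from the members of $\C_{\geq j}(n)$ with $\omega=w$ to the members of $\B_j(n)$ with $y_1=w$.
\end{prop}

\begin{proof}
(1) Suppose that $w\geq 1$ or $j=0$. A partition with $\omega=w$ has crank at least $j$ if and only if $\eta\geq w+j$; when $w=j=0$, both conditions always hold. This means that the rectangle with $w+j$ rows and $w+1$ columns fits in the diagram. Equivalently, the symbol of offset $1-j$ has the form
\begin{equation}\label{eq:tall}
[y_1,\ldots,y_{d+1}\mid x_{d+j},\ldots,x_1]\qquad\text{with }d\geq w.
\end{equation}
In any such symbol $d\geq 1$ or $d=j=0$, so $y_1=\omega$ by Lemma \ref{lem:symbol}(3). The partitions under consideration are therefore exactly those of the form \eqref{eq:tall} with $y_1=w$. Their conjugates are the partitions \eqref{eq:B} with $y_1=w$.

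(2) Suppose that $w=0$ and $j\geq 1$. A partition with no part $1$ has crank at least $j$ if and only if $\la_1\geq j$. Equivalently, its symbol of offset $j-1$ has the form $[x_1,\ldots,x_{d+j}\mid y_{d+1},\ldots,y_1]$ with $d\geq 0$. For a symbol of this form and weight $n$, having no part $1$ is equivalent to $x_1=0$. Indeed, if $x_1=0$, a part $1$ would have to be a row of the rectangle, forcing $d+j=1$ and $n=1$. Exchanging $x_1$ and $y_1$ preserves the weight, and turns these symbols into the symbols \eqref{eq:B} with $y_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crank}]
By Proposition \ref{prop:B}, $\sigma_j$ is a bijection from $\C_{\geq j}(n)$ to $\B_j(n)$. Define $\delta_j:\B_j\to\F_j$ by
\[
[x_1,\ldots,x_{d+j}\mid y_{d+1},\ldots,y_1]\longmapsto[x_1,\ldots,x_{d+j},0\mid y_d,\ldots,y_2,\;y_1+(d+1)y_{d+1}].
\]
When $d=0$, the only entry after the bar is $y_1=0$, and it is simply dropped. When $d\geq 1$, the entries $y_{d+1}$ and $y_1$ are the quotient and the remainder in the Euclidean division of the new last entry by $d+1$. So $\delta_j$ is a bijection. The rectangle loses $(d+1)(d+j)-d(d+j+1)=j$ cells, and the remainder of the diagram keeps its weight. We take $\Xi_j=\delta_j\circ\sigma_j$.
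\end{proof}

\section{Bijection for Corollary \ref{cor:AN}}\label{sec:AN}

A partition with no part $1$ has non-negative crank and mex $1$, and we send it to itself. By \eqref{eq:tall}, the other members of $\C_{\geq 0}$ are the partitions $[y_1,\ldots,y_{d+1}\mid x_d,\ldots,x_1]$ with $1\leq y_1\leq d$. Send such a partition to
\[
[y_1-1+dx_d,\;y_2,\ldots,y_{d+1},0\mid x_{d-1},\ldots,x_1].
\]
Euclidean division by $d$ shows that this is a bijection onto $\F_2$. It lowers the weight by $3$, and the number of parts larger than $1$ by one.

Next apply $\Theta_2$. The first rule of \eqref{eq:rule} preserves the number of parts, and the second lowers it by two, which the two inserted parts make up for. As $t\geq 3$ throughout, the parts equal to $1$ are untouched. So $\Theta_2$ preserves the number of parts larger than $1$.

Finally, insert the parts $1$ and $2$, which restores both statistics. By \eqref{eq:mex}, we obtain each member of $\M_0$ with a part $1$ exactly once. \qed

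\section{Conclusion}\label{sec:conclusion}

The bijection for Theorem \ref{theo:main} applies $\Theta_j\circ\delta_j\circ\sigma_j$ to a partition with crank at least $j$, and then inserts a part $j$.

\begin{ex}
Take $j=1$ and $\la=(5,5,3,3,2,1)=[1,1,1\mid 0,2,0]$, of weight $19$ and crank $4$. Then
\[
\la\overset{\sigma_1}{\longmapsto}[0,2,0\mid 1,1,1]
\overset{\delta_1}{\longmapsto}[0,2,0,0\mid 1,4]
\overset{\theta_1}{\longmapsto}[0,0,0,1,0\mid 4]
\overset{\theta_3}{\longmapsto}[0,0,0,0,1\mid 3]=(8,5).
\]
The step $\theta_1$ used the second rule, so we insert the parts $2$ and $3$. Inserting the part $j=1$ then gives $(8,5,3,2,1)$, which has weight $19$ and $\mex_1=4$.
\end{ex}

\begin{ex}
The table gives the whole bijection for $j=2$ and $n=9$. Exponents denote multiplicities.
\[
\begin{array}{|c|c|c|c|}
\hline
\la\in\C_{\geq 2}(9)&\sigma_2(\la)&\Xi_2(\la)&\text{final image}\\
\hline\hline
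(9)&[7,0\mid 0]&[7,0,0\mid\;]&(2,1^7)\\
(7,2)&[5,1\mid 0]&[5,1,0\mid\;]&(2^2,1^5)\\
(5,2^2)&[3,2\mid 0]&[3,2,0\mid\;]&(2^3,1^3)\\
(3,2^3)&[1,3\mid 0]&[1,3,0\mid\;]&(2^4,1)\\
(6,3)&[3,0,0\mid 0,0]&[3,0,0,0\mid 0]&(4,2,1^3)\\
(5,4)&[1,0,0\mid 1,0]&[1,0,0,0\mid 2]&(6,2,1)\\
(4,3,2)&[1,1,0\mid 0,0]&[1,1,0,0\mid 0]&(4,2^2,1)\\
(3^3)&[0,0,1\mid 0,0]&[0,0,1,0\mid 0]&(4,3,2)\\
\hline
(4,2^2,1)&[2,0,0\mid 0,1]&[2,0,0,0\mid 1]&(5,2,1^2)\\
(3^2,2,1)&[0,1,0\mid 0,1]&[0,1,0,0\mid 1]&(5,2^2)\\
(2^4,1)&[0,0,0\mid 1,1]&[0,0,0,0\mid 3]&(7,2)\\
\hline
\end{array}
\]
\end{ex}

\end{document}
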